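\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\G{\mathbb G}
\def\B{\mathbb B}
\def\Pol{\mathcal P}
\def\RS{\widehat{\mathbb C}}

\title[$\C$-convex domains of zero-free polynomials]
{$\C$-convex domains of zero-free polynomials and the symmetrized polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The normalized polynomials of degree at most $n\ge2$
without zeros on a compact set $K\subset\C^m$ form a $\C$-convex domain
exactly when $n=2$ and $K$ is essentially a ball. We also show that the
failure of $\C$-convexity of the symmetrized $n$-disc along complex lines
starts exactly at the radius $\tan\frac{\pi}{2n}$. For $n\le4$ and
$n\ge100$ we construct $\C$-convex domains which attain this radius.
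\end{abstract}

\maketitle

\section{Introduction}

A domain in $\C^n$ is $\C$-convex if all its non-empty sections by complex
lines are connected and simply connected (cf. \cite{APS,Hor}). Nikolov,
Pflug and Zwonek \cite{NPZ} proved the following about the symmetrized
polydiscs $\G_n$, $n\ge2$:

{\it $(\ast)$ The linearly convex domain $\G_n$ is $\C$-convex if and only
if $n=2$.}

By \cite{Cos,Edi}, this gave a bounded $\C$-convex domain with no convex
biholomorphic image. Later $\G_2$ was exhausted by strongly linearly convex
domains \cite{PZ}, and the tetrablock and the pentablock were shown to be
$\C$-convex \cite{Zwo1,Su}. Both features of the case $n\ge3$ have been
extended, too. Symmetric powers of planar domains are linearly convex
\cite{Zwo2}. The polynomials of a given multidegree without zeros on the
closed polydisc do not form a $\C$-convex domain if one of the degrees is
at least three \cite{Zap}.

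The points of $\G_n$ may be viewed as polynomials of degree at most $n$
without zeros on the closed unit disc. So $(\ast)$ leads to two questions.

(a) {\it Which compact sets, in any number of variables, may replace the
disc?}

(b) {\it How large a part of $\G_n$ is contained in a $\C$-convex subdomain
of $\G_n$?}

We answer Question (a) completely, with no assumptions on the compact set.
For Question (b) we find the sharp constant for line sections in every
dimension. We show that it is attained by a $\C$-convex domain if $n\le4$
or $n\ge100$; for $5\le n\le99$ this last point remains open. Each of the
two theorems below contains $(\ast)$, and the proofs do not use $(\ast)$.

\section{Background and results}

Let $\D$, $\T$ and $\RS$ be the unit disc, the unit circle and the Riemann
sphere, and let $\B_m$ be the unit ball of $\C^m$. An {\it ellipsoid} is
the image of a closed ball under a complex affine isomorphism. Denote by
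$\Pol_{n,m}$ the affine space of polynomials $f$ on $\C^m$ with
$\deg f\le n$ and $f(0)=1$. For a compact set $K\subset\C^m$ containing $0$
put
$$\G_n(K)=\{f\in\Pol_{n,m}: f\hbox{ has no zeros on }K\}.$$
This is an open subset of $\Pol_{n,m}$.

Let $\pi_n:\C^n\to\C^n$ be given by the elementary symmetric functions. We
identify $\pi_n(\mu)$ with $\prod_{j=1}^n(1+\mu_jz)\in\Pol_{n,1}$. Then
$$\G_n:=\pi_n(\D^n)=\G_n(\overline\D),\qquad
\G_n^r:=\pi_n((r\D)^n)=\G_n(r^{-1}\overline\D).$$

\begin{theorem} Let $n\ge2$, let $K\subset\C^m$ be a compact set with
$\{0\}\subsetneq K$, and let $V$ be its complex linear span. Then $\G_n(K)$
is a $\C$-convex domain if and only if $n=2$ and one of the following
holds:

{\rm (i)} $\dim V=1$ and $K$ is a closed disc in $V$;

{\rm (ii)} $\dim V\ge2$ and $\partial B\subset K\subset B$ for an ellipsoid
$B$ in $V$, the boundary being taken in $V$.
\end{theorem}

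Take $m=1$ and $K=\{-1/\mu:\mu\in\RS\setminus D\}$, where $D\subsetneq\C$
is a domain, translated so as to contain $0$. We see that {\it the
symmetric power $\pi_n(D^n)$, $n\ge2$, is $\C$-convex if and only if $n=2$
and $D$ is a disc or a half-plane.}

For every $m$, Theorem 1 gives the bounded $\C$-convex domain
$\G_2(\overline\B_m)$ of dimension $m(m+3)/2$. Restriction to the
$z_1$-axis retracts it onto $\G_2$. No domain having $\G_2$ as a
holomorphic retract can be exhausted by biholomorphic images of convex
domains (see Proposition 2.1 in \cite{Zap} and Corollary 3 in \cite{Edi2}).
So all these domains share this property of $\G_2$.

We turn to Question (b).

\begin{theorem} Let $n\ge2$ and $0<r\le1$.

{\rm (i)} The inequality $r\le\tan\frac{\pi}{2n}$ holds if and only if, for
every complex line $L$, any two points of $L\cap\G_n^r$ lie in the same
component of $L\cap\G_n$.

{\rm (ii)} Let $n\le4$ or $n\ge100$. Then a $\C$-convex domain $\Omega$
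with
$$\G_n^r\subset\Omega\subset\G_n$$
exists if and only if $r\le\tan\frac{\pi}{2n}$.
\end{theorem}

Note that $(\ast)$ is the case $r=1$, since $\tan\frac{\pi}{2n}=1$ only for
$n=2$.

Both theorems rest on the following estimate. Bounding the argument factor
by factor, as we do in its proof, is a classical device in the geometry of
polynomials (cf. \cite{Mar} and the Kaplan classes in \cite{She}).

\begin{proposition} Let $n\ge1$, $0<r\le1$, and let $f,g$ be polynomials of
degree at most $n$ without zeros on $r^{-1}\overline\B_m$. Then any two
values on $\overline\B_m$ of a continuous branch of $\arg(g/f)$ differ by
less than $4n\arctan r$.
\end{proposition}

Intersections of $\C$-convex domains need not be $\C$-convex, so $\Omega$
cannot be obtained as a hull. For large $n$ we use a stronger property,
which does pass to intersections. Let $P_j=(\zeta_j,w_j)\in\D\times\C^k$,
$j=0,1$. The {\it spherical arc} from $P_0$ to $P_1$ is the curve
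$$[0,1]\ni t\mapsto\frac{(1-t)P_0+tcP_1}{1-t+tc},\qquad
c=1+\zeta_0\bar\zeta_1.$$
It is a circular arc or a segment in the complex line through $P_0$ and
$P_1$, and it depends continuously on these points. Its first coordinate
traces the shortest geodesic from $\zeta_0$ to $\zeta_1$ in the metric
$|d\zeta|/(1+|\zeta|^2)$. In particular, this coordinate stays in every
disc $\Delta\subset\D$ containing $\zeta_0$ and $\zeta_1$.

We call an open subset of $\D\times\C^k$ {\it arc-convex} if it contains
the spherical arc between any two of its points. The arcs from a fixed
point contract each non-empty line section of such a set. Hence a non-empty
arc-convex set is a $\C$-convex domain.

\begin{proposition} Let $\Delta$ be an open disc contained in
$\{0<|\zeta|<\frac12\}$. Then the set
$$W=\{(\zeta,w)\in\Delta\times\D:(1-|w|^2)\Re w>0.55\,|\zeta|^2\}$$
is arc-convex.
\end{proposition}

\noindent{\bf Remarks.} (i) A {\it convex} domain between $\G_n^r$ and
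$\G_n$ exists if and only if $r\le\sin\frac{\pi}{2n}$. This is essentially
classical (cf. \S8 in \cite{Mar}). For such $r$ one may take
$\{f:\Re f>0\hbox{ on }\overline\D\}$. For larger $r$ there is
$\mu\in r\D$ with $\arg(1+\mu)=\frac{\pi}{2n}$, and then
$(1+\mu z)^n+(1+\bar\mu z)^n$ vanishes at $z=1$. So the extremal domains in
Theorem 2 (ii) are never convex. The constant $\cot\frac{\pi}{2n}$ appears
in a result of Fell \cite{Fel} on convex combinations of two polynomials
with real coefficients. \vskip1mm

\noindent(ii) Let $r_n$ be the supremum of those $r$ for which a
$\C$-convex domain lies between $\G_n^r$ and $\G_n$. We expect that
$r_n=\tan\frac{\pi}{2n}$ for all $n$. For $5\le n\le99$ we only know, from
Remark (i) and Theorem 2 (i), that
$\sin\frac{\pi}{2n}\le r_n\le\tan\frac{\pi}{2n}$. The ratio of these bounds
is at least $\cos\frac{\pi}{10}>0.95$. \vskip1mm

\noindent(iii) The proof of Theorem 1 recognizes the ball from the fact
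that its linear fractional images in $\C$ are discs. Related
characterizations of ellipsoids among convex bodies are due to Arocha,
Bracho and Montejano \cite{ABM2}. The circumscribed complex ellipsoid of
least volume, which we use, is studied in \cite{ABM1}.

\section{Proofs}

The two propositions are proved at the end, independently of the theorems.

\

\noindent{\it Proof of Theorem 1.} Let $L$ be the complex line through
$f\in\G_n(K)$ and $g\in\Pol_{n,m}\setminus\{f\}$. The map
\begin{equation}\label{line}
\RS\setminus(g/f)(K)\ni w\mapsto\frac{g-wf}{1-w}\in L\cap\G_n(K)
\end{equation}
is a homeomorphism which sends $0$ to $g$ and $\infty$ to $f$. Hence
$\G_n(K)$ is $\C$-convex if and only if the following holds.

\vskip1mm
(C) {\it If $f,g$ are polynomials of degree at most $n$ and $f$ has no
zeros on $K$, then $(g/f)(K)$ and its complement in $\RS$ are connected.}
\vskip1mm

\noindent We have dropped the normalization $f(0)=g(0)=1$, since it can be
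achieved by an affine change of the values of $g/f$. Condition (C) involves
only the restrictions to $V$, and it is affinely invariant. So we assume
that $V=\C^m$, and we may change affine coordinates freely.

We first prove sufficiency. In case (ii) a polynomial without zeros on
$\partial B$ has none on $B$, by the Hartogs theorem. Thus
$\G_2(K)=\G_2(B)$, and in both cases we may assume that $K=\overline\B_m$.
Let $f\ne g$ belong to $\G_2(K)$. By Proposition 3 with $n=2$ and $r=1$,
the oscillation of $\arg(g/f)$ on $K$ is less than $2\pi$. So $(g/f)(K)$
misses a ray from $0$ to $\infty$. By \eqref{line}, the points $f$ and $g$
can be joined in $L\cap\G_2(K)$. Hence the line sections are connected.
They are simply connected, because $(g/f)(K)$ is connected.

Now assume that (C) holds.

{\it Step 1. Let $R$ be a quotient of two affine functions whose
denominator has no zeros on $K$. If $S=R(K)$ is not a point, then $S$ is a
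closed disc and $n=2$.}

By (C), the set $S$ is connected. Let $T$ be a M\"obius map whose zero and
pole lie outside $S$, and let $2\le k\le n$. We claim that
\begin{equation}\label{inj}
\hbox{the function }T^k\hbox{ is injective on }S.
\end{equation}
Indeed, by (C) applied to $(T\circ R)^k$, the compact set
$\{T(z)^k:z\in S\}$ does not separate $0$ from $\infty$. So it carries a
continuous logarithm. The function $T\exp(-\frac1k\log T^k)$ is continuous
on $S$ and its values are $k$-th roots of unity. Hence it is constant,
which gives \eqref{inj}.

Property \eqref{inj} is M\"obius invariant. Take an open disc disjoint from
$S$ with a boundary point in $S$, and send this point to $\infty$. After a
rotation and a translation we have $\infty\in S$ and
$$\sup\{\Im z:z\in S\cap\C\}=0.$$
Let $z\in S\cap\C$, $\Im a>0$ and $b=2z-a$. The map $T(w)=(w-a)/(w-b)$
satisfies $T(z)=-1$ and $T(\infty)=1$. Since $a\notin S$, property
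\eqref{inj} with $k=2$ forces $b\in S$. Varying $a$ and $z$, we obtain
$S=\{\Im w\le0\}\cup\{\infty\}$. Thus the original set $R(K)$ is a closed
disc.

Next take $a=\sqrt3+i$ and $b=-\sqrt3+i$. Then $T(0)^3=1=T(\infty)^3$. So
\eqref{inj} fails for $k=3$, and therefore $n=2$.

Step 1 applies to every non-zero linear functional. This proves that $n=2$
and settles the case $m=1$. It also shows that $K$ lies in no real
hyperplane. Hence, by compactness, there is an ellipsoid of least volume
containing $K$. We may assume that it is $\overline\B_m$ and that $m\ge2$.
It remains to show that $\Sigma=K\cap\partial\B_m$ is the whole sphere.

{\it Step 2. The set $\Sigma$ lies in no complex affine hyperplane.}

Suppose that a non-constant affine function $\ell$ vanishes on $\Sigma$.
Let $\varepsilon>0$ be smaller than the mean value of $|\ell|^2$ on
$\partial\B_m$. Since $K\cap\{|\ell|^2\ge\varepsilon\}$ is a compact subset
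of $\B_m$, the ellipsoid
$$\{z:|z|^2+t(|\ell(z)|^2-\varepsilon)\le1\}$$
contains $K$ for small $t>0$. The derivative of its volume at $t=0$ equals
$-\frac12\int_{\partial\B_m}(|\ell|^2-\varepsilon)<0$. This contradicts
minimality.

{\it Step 3. If a complex line $\Lambda$ contains two points of $\Sigma$,
then $\Lambda\cap\partial\B_m\subset\Sigma$.}

In suitable unitary coordinates
$\Lambda=\{(\lambda,d,0,\dots,0):\lambda\in\C\}$ with $0\le d<1$. Put
$R(z)=\sqrt{1-d^2}\,z_1/(1-dz_2)$. We have
$$|1-dz_2|^2-(1-d^2)|z_1|^2=|z_2-d|^2+(1-d^2)(1-|z_1|^2-|z_2|^2).$$
So $|R|\le1$ on $\overline\B_m$, with equality exactly on
$\Lambda\cap\partial\B_m$, and $R$ maps this circle bijectively onto $\T$.
By Step 1, $R(K)$ is a disc in $\overline\D$ containing two points of $\T$.
Hence $R(K)=\overline\D$, and the claim follows.

{\it Step 4. We have $\Sigma=\partial\B_m$.}

By Step 2, $\Sigma$ is not empty, and we may assume that
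$e=(0,\dots,0,1)\in\Sigma$. The Cayley transform
$$(z',z_m)\mapsto(\xi,w)=\Big(\frac{z'}{1-z_m},\frac{1+z_m}{1-z_m}\Big)$$
preserves complex lines and maps $\partial\B_m\setminus\{e\}$ onto
$H=\{\Re w=|\xi|^2\}$. By Step 3 for the lines through $e$, the image of
$\Sigma\setminus\{e\}$ is $H\cap(A\times\C)$ for a closed set
$A\subset\C^{m-1}$.

Let $\xi_0\neq\xi_1$ belong to $A$ and let $\tau\in\C\setminus\mathbb R$.
There is a real number $y$ such that
$$(1-\tau)(\xi_0,|\xi_0|^2)+\tau(\xi_1,|\xi_1|^2+iy)\in H.$$
By Step 3, $(1-\tau)\xi_0+\tau\xi_1\in A$. Since $A$ is closed, this holds
for all $\tau\in\C$. Thus $A$ is a complex affine subspace. If it were
proper, then $\Sigma$ would lie in a complex hyperplane through $e$,
contrary to Step 2.\qed

\

\noindent{\it Proof of Theorem 2 {\rm (i)}.} Let $r\le\tan\frac{\pi}{2n}$
and let $f\ne g$ belong to $\G_n^r$. By Proposition 3, the set
$(g/f)(\overline\D)$ misses a ray from $0$ to $\infty$. By \eqref{line},
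$f$ and $g$ lie in the same component of $L\cap\G_n$.

If $\tan\frac{\pi}{2n}<t<r$, take $f=(1-tz)^n$ and $g=(1+tz)^n$. The values
$$(g/f)(iy)=\exp(2in\arctan ty),\qquad -1\le y\le1,$$
cover $\T$, which separates $0$ from $\infty$. So $f$ and $g$ lie in
different components.\qed

\

\noindent{\it Proof of Theorem 2 {\rm (ii)}.} Necessity follows from (i).
So let $r=\tan\frac{\pi}{2n}$. We use three known facts.

\begin{itemize}
\item A $\C$-convex domain is linearly convex, that is, its complement is a
union of complex hyperplanes (cf. \cite{APS,Hor}).

\item The image of a $\C$-convex domain under a surjective complex affine
map is $\C$-convex (cf. Theorem 2.3.6 in \cite{APS}).

\item If an affine function vanishes at $\pi_n(\mu)$ for some
$\mu\in(r\D)^n$, then it vanishes at $\pi_n(\lambda,\dots,\lambda)$ for
some $\lambda\in r\D$. This is the Grace--Walsh--Szeg\H{o} theorem (cf.
\cite{Mar}).
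\end{itemize}

By the first and the third fact, it is enough to find a $\C$-convex domain
$\Omega\subset\G_n$ which contains the polynomials
$$f_x(z)=(1+rxz)^n,\qquad x\in\D.$$
For $n=2$ we take $\Omega=\G_2$, by Theorem 1.

{\it The cases $n=3,4$.} We shall find an ellipsoid
$$B=\{v\in\C^2:c_1|v_1|^2+c_2|v_2|^2\le1\},\qquad c_1,c_2>0,\quad
c_1+c_2=1,$$
and a polynomial $Q\in\Pol_{2,2}$ without zeros in the interior of $B$ such
that $Q(z,z^2)=(1+rz)^n$.

This suffices. Indeed, the affine map $P\mapsto P(z,z^2)$ from $\Pol_{2,2}$
to $\Pol_{4,1}$ is onto. By Theorem 1, it sends $\G_2(B)$ onto a
$\C$-convex domain $\Omega'$. Since $(z,z^2)\in B$ for $z\in\overline\D$,
we have $\Omega'\subset\G_4$. For $x\in\D$ the polynomial $Q(xv_1,x^2v_2)$
belongs to $\G_2(B)$, and its image is $f_x$. So the affine section
$\Omega=\Omega'\cap\Pol_{n,1}$ is as required.

If $n=4$, then $r=\sqrt2-1$ and $2r+r^2=1$. By the Cauchy--Schwarz
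inequality we may take
$$c_1=2r,\qquad c_2=r^2,\qquad Q=(1+2rv_1+r^2v_2)^2.$$

If $n=3$, then $r=1/\sqrt3$. Take $c_1=\frac89$, $c_2=\frac19$ and
$$Q=1+\frac{4v_1^2+v_2}{5}+\frac{v_1(9+v_2)}{3\sqrt3}.$$
Clearly $Q(z,z^2)=(1+rz)^3$. Put $\alpha=(9+v_2)/8$, $\beta=(1+v_2)/8$ and
$\theta=\arccos\frac{5}{3\sqrt3}$. Then $\sin\theta=\sqrt{2/27}>\frac19$
and
$$\tfrac54Q=\alpha^2+2\alpha v_1\cos\theta+v_1^2-\beta^2.$$
In the interior of $B$ we have
$|\alpha|^2-9|\beta|^2=(9-|v_2|^2)/8>|v_1|^2$. Therefore
\begin{align*}
|\alpha^2+2\alpha v_1\cos\theta+v_1^2|
&\ge\Im\big((e^{i\theta}\alpha+v_1)\overline{(\alpha+e^{i\theta}v_1)}\big)\\
&=(|\alpha|^2-|v_1|^2)\sin\theta>|\beta|^2,
\end{align*}
and $Q$ has no zeros there.

{\it The case $n\ge100$.} Define $\kappa>0$ by
\begin{equation}\label{kappa}
\frac{2\kappa}{1+\kappa}=\frac{nr^2}{1+r^2}=n\sin^2\frac{\pi}{2n}.
\end{equation}
We have $nr<1.6$ and $r<0.016$. Since $\pi^2/400<2/81$, we also have
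\begin{equation}\label{small}
\kappa<\frac1{80},\qquad\frac{4\kappa}{(1-\kappa)^2}<0.052.
\end{equation}

For $f=1+s_1z+\dots+s_nz^n$ put $p(f)=s_2/\big(\binom n2r^2\big)$, so that
$p(f_x)=x^2$. We use $\sqrt\kappa\,p$ as the first affine coordinate on
$\Pol_{n,1}$. Then the cylinder $Z=\{|p|<1\}$ is arc-convex. For
$\eta\in\T$ and $f\in Z$ put
$$\Phi_\eta(f)=\left(\sqrt\kappa\,\frac{1+\eta^2p(f)}{1-\kappa\eta^2p(f)},\
\frac{f(\eta)}{5(1-\kappa\eta^2p(f))}\right).$$
The first component lies in the disc
$\Delta=\{\sqrt\kappa(1+p)/(1-\kappa p):p\in\D\}$. By \eqref{small}, this
disc satisfies the assumption of Proposition 4. With $W$ as in that
proposition, define
$$\Omega=\{f\in Z:\Phi_\eta(f)\in W\hbox{ for all }\eta\in\T\}.$$
This set is open. If $f\in\Omega$, then $f(\eta)/(1-\kappa\eta^2p(f))$ has
positive real part for $\eta\in\T$, hence for $\eta\in\overline\D$. So
$\Omega\subset\G_n$.

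The maps $\Phi_\eta$ send spherical arcs to spherical arcs. To see this,
represent a point $(\zeta,w)$ by the non-zero multiples
$U=(U_0,U_1,\dots)$ of $(1,\zeta,w)$. A spherical arc is then represented
by the real segment between any representatives $U,U'$ of its endpoints
such that $U_0\overline{U_0'}+U_1\overline{U_1'}>0$. The map $\Phi_\eta$ is
induced by a linear map which acts on the first two homogeneous coordinates
by
$$(U_0,U_1)\mapsto(U_0-\sqrt\kappa\,\eta^2U_1,\ \sqrt\kappa\,U_0+\eta^2U_1).$$
This multiplies the above Hermitian form by $1+\kappa$, which proves the
claim. By Proposition 4, $\Omega$ is arc-convex.

It remains to show that $f_x\in\Omega$ for $x\in\D$. We have
$\Phi_\eta(f_x)=(\zeta(x\eta),F(x\eta))$, where
$$\zeta(x)=\sqrt\kappa\,\frac{1+x^2}{1-\kappa x^2},\qquad
F(x)=\frac{(1+rx)^n}{5(1-\kappa x^2)}.$$
The function $\zeta$ has no zeros in $\D$. So it is enough to prove that
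\begin{equation}\label{goal}
|F|<1,\qquad\Re F\ge0,\qquad(1-|F|^2)\Re F\ge0.57\,|\zeta|^2
\end{equation}
on $\overline\D$. We only need to check this on $\T$. Indeed, the first two
inequalities then extend to $\D$ by the maximum principle. So does the
third, because $\sqrt{(1-|w|^2)\Re w}$ is concave on the right half of
$\overline\D$, and hence $\sqrt{0.57}\,|\zeta|-\sqrt{(1-|F|^2)\Re F}$ is
subharmonic.

Write $5F(x)=\exp(\frac\pi2x+h(x))$, where
$$h(x)=n\log(1+rx)-\log(1-\kappa x^2)-\frac\pi2x=\sum_{j\ge1}h_jx^j.$$
We have $h_1=n(r-\arctan r)\in(0,nr^3/3)$ and, by \eqref{kappa},
$$h_2=\kappa-\frac{nr^2}2=\frac{\kappa^2}{1+\kappa}-\frac{nr^4}{2(1+r^2)}.$$
Consequently,
\begin{equation}\label{coef}
\begin{split}
\sum_{j\ge1}j^2|h_j|&\le\frac{nr^3}3+4\kappa^2+2nr^4+n\sum_{j\ge3}jr^j
+4\sum_{j\ge2}j\kappa^j\\
&\le4nr^3+13\kappa^2<0.01.
\end{split}
\end{equation}
Thus $|\log|5F||<1.581$ on $\T$, whence $0.041<|F|<0.972$ there. Since
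$t(1-t^2)$ is concave for $t>0$, it follows that
\begin{equation}\label{mod}
|F|(1-|F|^2)\ge0.04\quad\hbox{on }\T.
\end{equation}

Put $\varepsilon(\varphi)=\Im h(e^{i\varphi})$. This function is odd. By
the choice of $r$ and $\kappa$,
$$\varepsilon\Big(\frac\pi2\Big)=n\arctan r-\frac\pi2=0,\qquad
\varepsilon'\Big(\frac\pi2\Big)=\frac{nr^2}{1+r^2}-\frac{2\kappa}{1+\kappa}=0.$$
By \eqref{coef}, $|\varepsilon''|\le0.01$. The distance from $\varphi$ to
$\frac\pi2+\pi\mathbb Z$ is at most $\frac\pi2|\cos\varphi|$, so Taylor's
formula gives $|\varepsilon(\varphi)|\le0.013\cos^2\varphi$.

Further, $\cos\frac{\pi t}2\ge\frac\pi4(1-t^2)$ for $|t|\le1$, because the
function
$$\frac{\cos(\pi t/2)}{1-t^2}=\prod_{j\ge2}\Big(1-\frac{t^2}{(2j-1)^2}\Big)$$
decreases on $[0,1)$ to the limit $\frac\pi4$. Therefore, at
$x=e^{i\varphi}$,
$$\frac{\Re F}{|F|}=\cos\Big(\frac\pi2\sin\varphi+\varepsilon(\varphi)\Big)
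\ge\Big(\frac\pi4-0.013\Big)\cos^2\varphi\ge\frac34\cos^2\varphi.$$
Together with \eqref{mod} this gives $(1-|F|^2)\Re F\ge0.03\cos^2\varphi$.
On the other hand, $|\zeta|^2\le0.052\cos^2\varphi$ by \eqref{small}. Since
$0.57\cdot0.052<0.03$, we obtain \eqref{goal}.\qed

\

\noindent{\it Proof of Proposition 3.} Consider the complex line through
two distinct points of $\overline\B_m$, and let $d<1$ be its distance from
$0$. It cuts $\overline\B_m$ and $r^{-1}\overline\B_m$ in concentric discs
of radii $\sqrt{1-d^2}$ and $\sqrt{r^{-2}-d^2}\ge r^{-1}\sqrt{1-d^2}$. So
we may assume that $m=1$.

Up to a constant, $g/f$ is then a product of $n$ factors of the form
$(1+\nu z)/(1+\mu z)$ with $|\mu|,|\nu|<r$. Such a factor maps
$\overline\D$ onto the closed disc with center $(1-\nu\bar\mu)/(1-|\mu|^2)$
and radius $|\nu-\mu|/(1-|\mu|^2)$. This disc is seen from $0$ under the
angle
$$2\arcsin\Big|\frac{\nu-\mu}{1-\nu\bar\mu}\Big|
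<2\arcsin\frac{2r}{1+r^2}=4\arctan r.$$
It remains to add these $n$ angles.\qed

\

\noindent{\it Proof of Proposition 4.} Put $b=0.55$, $s=|\zeta|^2$,
$X=\Re w$ and $E=1-|w|^2$. The fibers of $W$ over $\Delta$ are convex and
contain $w=\frac12$, so $W$ is connected. The pairs of points whose
spherical arc lies in $W$ form a non-empty open subset of $W\times W$. We
have to show that this subset is closed.

Suppose it is not. Then some spherical arc with endpoints in $W$ lies in
$\overline W\cap(\Delta\times\C)$ but not in $W$. Along this arc $X,E>0$,
and the function
$$u=\log X+\log E-2\log|\zeta|$$
attains its minimum $\log b$ at an interior point. There $XE=bs$ and
$\dot u=0$. We shall get a contradiction by showing that $\ddot u<0$.

Parametrize the arc $P=(\zeta,w)$ by Euclidean length. It is a circular arc
or a segment in a complex line, so $\ddot P=i\omega\dot P$ with
$\omega\in\mathbb R$. Write $\dot\zeta/\zeta=\alpha+i\beta$ with real
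$\alpha,\beta$. The equation of spherical geodesics,
$\ddot\zeta-2\bar\zeta\dot\zeta^2/(1+s)\in\mathbb R\dot\zeta$, gives
$$\omega=\frac{2s\beta}{1+s}.$$
This also holds if $\zeta$ is constant, since the arc is then a segment. We
find that
$$\frac{d^2}{dt^2}\log|\zeta|=\frac{1-s}{1+s}\beta^2-\alpha^2,$$
$$\ddot X=\Re(i\omega\dot w),\qquad
\ddot E=-2|\dot w|^2-2\Re(i\omega\bar w\dot w).$$
At the minimum point $\dot X/X+\dot E/E=2\alpha$, and hence
$(\dot X/X)^2+(\dot E/E)^2\ge2\alpha^2$. Using also $XE=bs$, we obtain
\begin{equation}\label{second}
\begin{split}
\ddot u&\le\frac{\ddot X}X+\frac{\ddot E}E-2\,\frac{1-s}{1+s}\beta^2\\
&\le-\frac{2|\dot w|^2}E+\frac{2|\beta|\,|\dot w|\,|E-2X\bar w|}{b(1+s)}
-2\,\frac{1-s}{1+s}\beta^2.
\end{split}
\end{equation}

We claim that $E|E-2X\bar w|^2\le1$. Indeed,
$$|E-2X\bar w|^2=E^2+4X^2(1-2E).$$
If $E\ge\frac12$, this is at most $E^2\le1$. If $E<\frac12$, it is at most
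$(2-3E)^2$, because $X^2\le1-E$; and $E(2-3E)^2\le\frac{32}{81}$ on
$[0,\frac12]$.

With $v=|\dot w|/\sqrt E$, inequality \eqref{second} now gives
$$\frac{\ddot u}2\le-v^2+\frac{v|\beta|}{b(1+s)}-\frac{1-s}{1+s}\beta^2.$$
The quadratic form on the right is negative definite, since
$4b^2(1-s^2)>1.21\cdot\frac{15}{16}>1$. Finally, $v$ and $\beta$ are not
both zero. Otherwise $\dot u=0$ would give $\alpha=0$, and so $\dot P=0$.
Thus $\ddot u<0$.\qed

\end{document}
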